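\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\s}{\mathbf s}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Cartan's problem without integrability]{Global classification of coframes without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the integrability hypothesis from the global theory of Cartan's realization problem. For every classifying Lie algebroid we construct a smooth family of solutions on $\Rr^n$ whose open subsets cover all connected solutions. We show that the image of the classifying map is a complete invariant for the equivalence generated by covers, and we determine which of the covers involved can be taken to be covering maps.
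\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{coframe} on an $n$-manifold is a family of $1$-forms $\theta=(\theta^1,\dots,\theta^n)$ trivializing the cotangent bundle. Many classification problems for geometric structures of finite type come down to finding all coframes with prescribed structure equations. This question originates with Cartan \cite{Cartan}, and we use the formulation of \cite{Bryant,FS1}.

\begin{problem}[Cartan's Realization Problem]\label{prob:Cartan}
Given a manifold $X$, functions $C^k_{ij}=-C^k_{ji}$ and vector fields $F_i$ on $X$, $1\le i,j,k\le n$, find the $n$-manifolds $M$ with a coframe $\theta$ and a map $h:M\to X$ such that
\begin{equation}\label{eq:structure}
\d\theta^k=\sum_{i<j}C^k_{ij}(h)\,\theta^i\wedge\theta^j,\qquad \d h=\sum_iF_i(h)\,\theta^i .
\end{equation}
\end{problem}

A solution is called a \textbf{realization}. There is one through each point of $X$ exactly when $[e_i,e_j]=-\sum_k C^k_{ij}e_k$ and $\sharp e_i=F_i$ define a Lie algebroid structure on $A=X\times\Rr^n$, the \textbf{classifying Lie algebroid}. We assume this throughout. We also assume $n\ge2$, since for $n=1$ one only has to integrate a vector field. Manifolds are Hausdorff and second countable. The map $h$ sends a connected realization onto an open subset of an orbit $L$ of $A$, and we say that the realization lies \textbf{over} $L$.

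A \textbf{morphism} of realizations is a map $f:M\to M'$ with $f^*\theta'=\theta$ and $h'\circ f=h$. It is a local diffeomorphism. A \textbf{cover} is a surjective morphism between connected realizations, and it is \textbf{strict} if it is a covering map. Two realizations are \textbf{globally equivalent, up to covering}, if they have a common cover.

\begin{problem}[Global Classification Problem, \cite{FS1}]\label{prob:global}
Classify the connected realizations up to covering.
\end{problem}

The known answer is due to Fernandes and Struchiner \cite[Theorem 6.8]{FS1}, who extended two results of Olver \cite{Olver}. Suppose that $A|_L$ is \emph{integrable}, and let $\s^{-1}(x)$ be a source fiber of a Lie groupoid integrating it. Then each connected realization $M$ over $L$ fits into a diagram of covers
\begin{equation}\label{eq:diagram}
M\longleftarrow N\longrightarrow V\subset W,
\end{equation}
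where $V$ is open in $W=\s^{-1}(x)$. Under the same hypothesis any two germs over $L$ occur in one connected realization \cite[Theorem 6.1]{FS1}, and \cite[Remark 6.2]{FS1} suggests that this may fail in general.

The definition in \cite{FS1} asks for strict covers, but the argument given there yields only a surjective local diffeomorphism on the right of \eqref{eq:diagram}. Such maps are the generalized coverings of \cite{Olver:Lie,FM}. Theorem \ref{thm:strict} below shows that the result has to be read in this sense. The simplest case already displays the difference.

\begin{example}[The flat case]\label{ex:flat}
Let $X$ be a point and $C=0$. The source fiber is $\Rr^n$, and two morphisms from a connected realization to $\Rr^n$ differ by a translation. Hence a realization defined by a non-injective local diffeomorphism $M\to\Rr^n$ is not covered by any open subset of $\Rr^n$. For the same reason, a ball and $\Rr^n$ have no common cover, although both cover a small torus. So having a common cover is not a transitive relation.
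\end{example}

Our first result dispenses with integrability. It also shortens \eqref{eq:diagram} to a single arrow, which by Example \ref{ex:flat} cannot be done with source fibers.

\begin{theorem}[Universal Family]\label{thm:universal}
For every classifying Lie algebroid there is a family of realizations $W_z=(\Rr^n,\theta_z,h_z)$, depending smoothly on $z\in X$, with $h_z(0)=z$ and the following properties. Let $L$ be the orbit of $z$.
\begin{enumerate}
\item[(i)] $h_z(\Rr^n)=L$.
\item[(ii)] Every connected realization over $L$ is covered by a connected open subset of $W_z$.
\item[(iii)] Let $M$ be a connected realization, and let $p\in M$ and $q\in W_z$ have the same image in $X$. Then there are a cover $N\to M$ and a morphism $N\to W_z$ which send one point of $N$ to $p$ and to $q$, respectively.
\end{enumerate}
\end{theorem}

If $A|_L$ is integrable, the simply connected realization $W_z$ maps to a source fiber, so (ii) contains the theorem quoted above. Our second result solves Problem \ref{prob:global} for the equivalence relation generated by covers.

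\begin{theorem}[Global Classification]\label{thm:classification}
For connected realizations $(M_1,\theta_1,h_1)$ and $(M_2,\theta_2,h_2)$ the following are equivalent:
\begin{enumerate}
\item[(i)] they are joined by a finite chain of covers, pointing in either direction;
\item[(ii)] $h_1(M_1)=h_2(M_2)$;
\item[(iii)] there are covers $M_1\leftarrow N_1\to Q\leftarrow N_2\to M_2$.
\end{enumerate}
Every non-empty connected open subset of an orbit is the image of a realization on $\Rr^n$. Thus these subsets parametrize the equivalence classes.
\end{theorem}

By Example \ref{ex:flat}, one common cover would not suffice in (iii). Finally, we determine what is possible with strict covers, and find the exact role of integrability.

\begin{theorem}[Strict Covers]\label{thm:strict}
Let $L$ be an orbit of $A$.
\begin{enumerate}
\item[(i)] For every realization $W$, connected or not, there is a connected realization over $L$ which has no common strict cover with any open subset of $W$.
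\item[(ii)] There is a realization receiving a morphism from every simply connected realization over $L$ if and only if $A|_L$ is integrable.
\end{enumerate}
\end{theorem}

In summary, suppose one looks for a single model $W$ such that \eqref{eq:diagram} exists for all $M$ over $L$. Then the right arrow can always be made strict, the left arrow can be made strict exactly in the integrable case, and the two can never be made strict together.

Later work on this problem retains an integrability hypothesis. The global results of \cite{FS3} for $G$-structures assume $G$-integrability, and the parallel classification of local Lie groupoids in \cite{FM} assumes integrability. An example in \cite{FS2} shows that a realization mapping onto an orbit does not force $G$-integrability. In Section \ref{sec:G} we extend Theorems \ref{thm:universal} and \ref{thm:classification} to $G$-structures on manifolds, for connected $G$. Non-integrable algebroids can also be integrated by stacks \cite{TZ} or, in the transitive case, by Q-manifolds \cite{BP}. The $W_z$ are ordinary manifolds, but they are not canonical and we put no multiplication on them.

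Two ideas below are borrowed from the theory of Riemann surfaces. One is gluing along slits. The other is the Iversen property, of which Theorem \ref{thm:universal}(iii) is a variant. The use of punctures to obstruct embeddings goes back, for local Lie groups, to Olver \cite{Olver:Lie}.

\section{Realizations in families}\label{sec:families}

In this section we put the local theory into a form which allows parameters. We denote by $\cP$ the space of realizations on $\Rr^n$, with the compact-open $C^\infty$ topology. It is separable and metrizable.

\subsection{Correspondences and developments}

Let $p\in M$ and $q\in M'$ be points of two realizations with $h(p)=h'(q)$. By \cite[Theorem 5.3]{FS1}, there is a morphism $f$ defined near $p$ with $f(p)=q$. Let $\exp_p v$ be the image of $p$ under the time-one flow of the vector field on which $\theta$ equals $v\in\Rr^n$. Then
\[ f(\exp_pv)=\exp_qv. \]
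So the germ of $f$ is unique and depends smoothly on parameters. In particular, two morphisms on a connected realization which agree at one point are equal.

If $M$ and $M'$ lie over $L$, then $h$ and $h'$ are submersions into $L$. The graphs of local morphisms foliate the manifold $M\times_LM'$. We call a leaf of this foliation a \textbf{correspondence}. It is a connected realization, and its two projections are morphisms.

Paths are piecewise smooth. The \textbf{development} from $q$ of a path $\gamma$ starting at $p$ is the solution $c$ of
\[ \theta'(\dot c)=\theta(\dot\gamma),\qquad c(0)=q. \]
As long as it exists, $(\gamma,c)$ stays in one correspondence. We say that $\gamma$ \emph{can be developed} from $q$ if $c$ exists on the whole interval.

\begin{lemma}\label{lem:stable}
Let $B\Subset B^+$ be open balls in $\Rr^n$, let $P_0\in\cP$ and $p_0\in B$. Let $R$ be a realization on $B^+$, let $P\in\cP$, and let $p,a$ be points with $h_R(p)=h_P(a)$. If $(R,P,p,a)$ is close enough to $(P_0|_{B^+},P_0,p_0,p_0)$, there is a morphism $e:R|_B\to P$ with $e(p)=a$ and $|e(v)-v|<1$ on $B$.
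\end{lemma}

\begin{proof}
For $v\in\overline B$, develop from $a$ the segment joining $p$ to $v$. For the unperturbed data the development is the segment itself. By continuous dependence and compactness, for nearby data all these developments exist, and their endpoints $e(v)$ are uniformly close to $v$. The map $e$ is smooth and its graph lies in one correspondence, so it is a morphism.
\end{proof}

\subsection{Deformations}

The next lemma is the usual variation argument behind local integration; compare \cite{CF,CMS}.

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item[(i)] There is a smooth family $S_x\in\cP$, $x\in X$, with $h_{S_x}(0)=x$.
\item[(ii)] Let $P\in\cP$, let $B$ be an open ball, $a\in B$ and $x_0=h_P(a)$. There is a smooth family $P_x$ of realizations on $B$, for $x$ near $x_0$ in $X$, with $P_{x_0}=P|_B$ and $h_{P_x}(a)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
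Let $u:[0,1]\times\Rr^n\to\Rr^n$ be smooth and let $x\in X$. Summing over repeated indices, we consider the following equations for a map $H(t,v)\in X$ and time-dependent $1$-forms $\vartheta^k$ on $\Rr^n$:
\[
\partial_tH=u^iF_i(H),\quad \partial_t\vartheta^k=\d_vu^k+C^k_{ij}(H)u^i\vartheta^j,\qquad H|_{t=0}=x,\quad \vartheta|_{t=0}=0 .
\]
The pairs $(x,v)$ for which the solution exists up to $t=1$ form an open set. Put $\Theta=u\,\d t+\vartheta$ and
\[ E=\d H-F_i(H)\Theta^i,\qquad T^k=\d\Theta^k-\tfrac12C^k_{ij}(H)\Theta^i\wedge\Theta^j. \]
The equations say that $\iota_{\partial_t}E=0$ and $\iota_{\partial_t}T=0$, and both forms vanish at $t=0$. In local coordinates on $X$, the Lie algebroid identities give
\begin{align*}
\d E^a&=-\partial_bF^a_i\,E^b\wedge\Theta^i-F^a_iT^i,\\
\d T^k&=-\tfrac12\partial_bC^k_{ij}\,E^b\wedge\Theta^i\wedge\Theta^j-C^k_{ij}\,T^i\wedge\Theta^j .
\end{align*}
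Contracting with $\partial_t$, we see that $(E,T)$ solves a homogeneous linear equation in $t$, so it vanishes. Hence $(\vartheta,H)|_{t=1}$ satisfies \eqref{eq:structure}.

For (i), take $u(t,v)=v$. At $v=0$ and $t=1$ we have $H=x$ and $\vartheta=\d v$. So we obtain a realization on a ball whose radius can be chosen to depend smoothly on $x$, and we identify this ball with $\Rr^n$.

For (ii), let $\kappa(t,v)=a+t(v-a)$ and $u=\iota_{\partial_t}\kappa^*\theta_P$. For $x=x_0$ the solution is $\Theta=\kappa^*\theta_P$, $H=h_P\circ\kappa$, which gives $P$ at $t=1$. For nearby $x$ the solution exists for all $v\in\overline B$ and gives a coframe there. Since $u(t,a)=0$, we have $H(1,a)=x$.
\end{proof}

\section{The universal family}\label{sec:universal}

We now prove Theorem \ref{thm:universal}. Starting from the unit ball, we attach a sequence of small bumps to the boundary. On each bump we place a large piece of another realization.

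\subsection{Fingers}

A \textbf{stage} is a domain
\[ D=\{r\omega:\omega\in \mathbb S^{n-1},\ 0\le r\le\rho(\omega)\}\subset\Rr^n, \]
with $\rho$ smooth and positive, together with a smooth family $W_z$, $z\in X$, of realizations on a neighborhood of $D$. Such neighborhoods are always independent of $z$. A \textbf{box} around $\rho(\omega_0)\omega_0\in\partial D$ is a set
\[ O=\{r\omega:\operatorname{dist}(\omega,\omega_0)<\varepsilon,\ |r-\rho(\omega)|<\varepsilon\} \]
with $\varepsilon$ small.

Let $\Delta\subset\mathbb S^{n-1}$ be a small closed disc, and let $\chi\ge0$ be a smooth function on the sphere which is positive exactly on $\inte\Delta$. A \textbf{finger} is a set
\[ \Phi=\{r\omega:\omega\in\Delta,\ \rho(\omega)\le r\le\rho(\omega)+\chi(\omega)\}, \]
together with a smooth family of realizations near $\Phi$ which agrees with $W_z$ near the \textbf{base} $\Gamma=\Phi\cap D$. Then $D\cup\Phi$ is again a stage, and we keep the name $W_z$ for its family. Attaching a finger does not change the germ of the family along $D$. So fingers with disjoint bases can be attached independently and in any order.

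A \textbf{match} is a quadruple $(z,y,P,a)\in X\times D\times\cP\times\Rr^n$ with $h_z(y)=h_P(a)$. The important point in the next lemma is that $\cN$ does not depend on where the fingers are attached.

\begin{lemma}\label{lem:finger}
Let $(z_0,y_0,P_0,a_0)$ be a match with $y_0\in\partial D$. There are a box $O$ around $y_0$, a morphism $\psi:W_{z_0}|_O\to P_0$ with $\psi(y_0)=a_0$, and an open set $\cN$ of matches, such that:
\begin{enumerate}
\item[(a)] $\cN$ contains $(z_0,y,P_0,\psi(y))$ for all $y\in O\cap D$, and $y\in O$ for all $(z,y,P,a)\in\cN$.
\item[(b)] Given a non-empty open set $\Sigma\subset O\cap\partial D$, one can attach three disjoint fingers, contained in $O$ and with bases in $\Sigma$, and choose a boundary point $b'$ of the resulting stage $D'$, with the following effect. For every $(z,y,P,a)\in\cN$ there is a morphism $f$ from a neighborhood of $O\cap D'$ in $W_z$ to $P$ with
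\[ f(y)=a,\qquad 0\in f(O\cap\inte D'),\qquad |f(b')|<1. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the closed unit ball, and choose open balls $B\Subset B^+$ with $K\cup\{a_0\}\subset B$. Lemma \ref{lem:family}(ii) gives realizations $R_z$ on $B^+$, for $z$ near $z_0$, with $R_{z_0}=P_0|_{B^+}$ and $h_{R_z}(a_0)=h_z(y_0)$. On a fixed neighborhood of $y_0$ there is a smooth family of injective morphisms $\psi_z$ from $W_z$ to $R_z$ sending $y_0$ to $a_0$. Put $\psi=\psi_{z_0}$.

Cutting off $\psi_z\circ\psi^{-1}-\mathrm{id}$ near $a_0$, we get diffeomorphisms $k_z$ of $B^+$, for $z$ in a neighborhood $Z$ of $z_0$, with $k_{z_0}=\mathrm{id}$ and $k_z\circ\psi=\psi_z$ on a box $O$. We may assume $\psi(O)\subset B$. After replacing $R_z$ by $k_z^*R_z$, the \emph{same} map $\psi$ is a morphism $W_z|_O\to R_z$ for all $z\in Z$. Fix a smooth function $\beta:X\to[0,1]$, compactly supported in $Z$ and equal to $1$ near $z_0$.

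By Lemma \ref{lem:stable}, there is an open set $\cN$ satisfying (a) such that, for each $(z,y,P,a)\in\cN$, we have $\beta(z)=1$ and a morphism
\[ e:R_z|_B\to P,\qquad e(\psi(y))=a,\qquad |e(v)-v|<1 . \]
Brouwer's theorem, applied to $v\mapsto v-e(v)$, shows that $e$ has a zero in $K$.

Now let $\Sigma$ be given. Choose distinct points $y_1,y_2,y_3\in\Sigma$ with $\psi(y_3)\ne0$. A hyperplane strictly separating $\psi(y_1)$ from $\psi(y_2)$ cuts $K$ into compact convex sets $K_1,K_2$, possibly empty, with $\psi(y_j)\notin K_j$. Put $K_3=\{0\}$. Choose disjoint sets $\Phi_j\subset O$ in the shape of fingers, with bases $\Gamma_j\subset\Sigma$ around $y_j$ so small that $\psi(\Gamma_j)\cap K_j=\emptyset$. Let $b'\in\Phi_3\setminus D$ be a boundary point of $D'=D\cup\Phi_1\cup\Phi_2\cup\Phi_3$.

Since $n\ge2$, the complement in $B$ of the embedded disc $\psi(\Gamma_j)$ is connected. A compactly supported isotopy of this complement can move any point to any other, and can shrink $K_j$ into any neighborhood of one of its points. So it has a compactly supported isotopy $g^j_s$, with $g^j_0=\mathrm{id}$, such that
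\[ g^j_1(\psi(\inte\Phi_j))\supset K_j\quad(j=1,2),\qquad g^3_1(\psi(b'))=0 . \]
Near $\Phi_j$ we use the realization $(g^j_{\beta(z)}\circ\psi)^*R_z$ if $z\in Z$, and the old $W_z$ if $z\notin\operatorname{supp}\beta$. The two prescriptions agree where both apply, and they give the old family near $\Gamma_j$. Thus each $\Phi_j$ is a finger. For a match in $\cN$, the map $f$ equal to $e\circ\psi$ near $O\cap D$ and to $e\circ g^j_1\circ\psi$ near $\Phi_j$ has the required properties.
\end{proof}

Note that $O\cap\inte D$ and $O\cap\inte D'$ are connected.

\subsection{Continuation along paths}

For $j\ge1$ let $P_{x,j}\in\cP$ be the pullback of $S_x$ by the diffeomorphism $v\mapsto v/(j\sqrt{1+|v|^2})$ onto the ball of radius $1/j$. A \textbf{test} is a tuple $(z,q,x,j,a)$ such that $q\in\inte D$ and $(z,q,P_{x,j},a)$ is a match. The stage $D$ \textbf{passes} it if some path from $a$ to $0$ in $P_{x,j}$ can be developed from $q$ in $W_z|_{\inte D}$. This is an open condition on the test, and it persists when fingers are attached.

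\begin{lemma}\label{lem:tests}
Given a compact set of tests and a finite subset of $\partial D$, one can attach finitely many fingers, avoiding this subset, so that all these tests are passed.
\end{lemma}

\begin{proof}
The given tests which are not yet passed form a compact set. Let $(z,q,x,j,a)$ be one of them, and let $c$ be the development from $q$ of $t\mapsto(1-t)a$. As $D$ is compact, $c$ reaches $\partial D$ at a first time $t_0\in(0,1]$. Apply Lemma \ref{lem:finger} to the match $(z,c(t_0),P_{x,j},(1-t_0)a)$, obtaining $O$ and $\cN$. For $t_1<t_0$ close to $t_0$ we have
\[ c([0,t_1])\subset\inte D,\qquad (z,c(t_1),P_{x,j},(1-t_1)a)\in\cN . \]
The same holds for all tests in a neighborhood of the given one.

Once the three fingers are attached, for any choice of $\Sigma$, all tests in this neighborhood are passed. Indeed, join $c(t_1)$ to a zero of $f$ by a path in $O\cap\inte D'$. This path is the development of its image under $f$, which runs from $(1-t_1)a$ to $0$.

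Finitely many such neighborhoods suffice. Choose the corresponding sets $\Sigma$ pairwise disjoint and away from the given finite set.
\end{proof}

\subsection{The construction}

We define stages $D_0\subset D_1\subset\cdots$. Each has finitely many \textbf{marked} boundary points, which all later fingers avoid. Let $D_0$ be the unit ball, with $W_z=S_z$ and one marked point $b_0$.

Suppose a point $b$ is marked at the stage $D^b$. The matches of the form $(z,b,P,a)$ form a separable metrizable space. So they are covered by countably many of the sets $\cN$ obtained by applying Lemma \ref{lem:finger} to $D^b$ with $y_0=b$. We call these sets, with their boxes, the \textbf{tasks} of $b$.

A task of $b$ can be carried out at any later stage, as follows. Only finitely many fingers have been attached since $D^b$, and they avoid $b$. Hence there is a non-empty open set $\Sigma\subset O\cap\partial D^b$ which avoids these fingers and all marked points. We attach the three fingers given by Lemma \ref{lem:finger} for this $\Sigma$, and we mark the point $b'$.

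At odd steps we carry out one task, using a diagonal enumeration so that every task is eventually carried out. At even steps we apply Lemma \ref{lem:tests} to the current stage $D_k$, its marked points, and the compact set of tests with
\[ z,x\in X_k,\qquad j\le k,\qquad |a|\le k,\qquad \operatorname{dist}(q,\Rr^n\setminus D_k)\ge1/k . \]
Here $(X_k)$ is an exhaustion of $X$ by compact sets.

The open set $\bigcup_k\inte D_k$ is star-shaped, hence diffeomorphic to $\Rr^n$. It carries a smooth family of realizations $W_z$ with $h_z(0)=z$, and every test is passed at some stage.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
We begin with (iii). It suffices to show that every correspondence $N$ between $M$ and $W_z$ projects onto $M$. Its image is open. Let $m$ be in the closure of the image and put $x=h(m)$. For large $j$ we can identify $P_{x,j}$ with a neighborhood of $m$, so that $m=0$. This neighborhood contains a point $a$ with $(a,q)\in N$ for some $q$. The test $(z,q,x,j,a)$ is passed, so $N$ has a point over $m$. As $M$ is connected, (iii) follows.

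For (i), let $x$ lie in the closure in $L$ of the open set $h_z(\Rr^n)$. The image of $S_x$ is a neighborhood of $x$ in $L$, so there is a correspondence between $S_x$ and $W_z$. It projects onto $S_x$, and hence $x\in h_z(\Rr^n)$.

For (ii), let $M$ be connected and over $L$. We first find a marked point lying over $h(M)$. By (i), a reparametrization $P\in\cP$ of $W_z$ maps the unit ball into $h(M)$, and has a point $a$ with $h_P(a)=h_z(b_0)$. The match $(z,b_0,P,a)$ belongs to a task of $b_0$. The point $b$ marked by this task satisfies
\[ h_z(b)=h_P(f(b))\in h(M). \]
Fix $p\in M$ with $h(p)=h_z(b)$.

Each $m\in M$ lies, together with $p$, in an open set diffeomorphic to $\Rr^n$. Regard this set as an element $P_m\in\cP$ in which $m=0$. The match $(z,b,P_m,p)$ belongs to a task of $b$, with box $O_m$ and fingers $\Phi_1,\Phi_2,\Phi_3$. We obtain a connected open set
\[ V_m=O_m\cap\inte(D^b\cup\Phi_1\cup\Phi_2\cup\Phi_3)\subset W_z \]
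and a morphism $f_m:V_m\to M$ whose image contains $m$. Near $b$, it is the restriction of the unique germ sending $b$ to $p$.

If $m$ and $m'$ use the same task, then $V_m=V_{m'}$. Otherwise their fingers are disjoint, and $V_m\cap V_{m'}$ is the intersection of $\inte D^b$ with the smaller of the two boxes. In either case $V_m\cap V_{m'}$ is connected and contains points arbitrarily close to $b$, so $f_m=f_{m'}$ on it. Therefore $V=\bigcup_mV_m$ is connected, and the $f_m$ define a surjective morphism $V\to M$.
\end{proof}

\begin{corol}[Globalization]\label{cor:global}
Every non-empty connected open subset $U$ of an orbit is the image of a realization on $\Rr^n$. In particular, two germs occur in one connected realization if and only if they lie over the same orbit.
\end{corol}

\begin{proof}
Apply Theorem \ref{thm:universal}(i) to $A|_U$, which has a single orbit. The second statement follows because a germ is determined by its point of $X$.
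\end{proof}

\section{The Global Classification Problem}\label{sec:classification}

In this section we prove Theorem \ref{thm:classification}. The realization $Q$ will be assembled from balls which embed in both $M_1$ and $M_2$.

\subsection{Slits}

A \textbf{slit} in a realization $Y$ is a small embedded closed $(n-1)$-disc. Suppose we are given a locally finite family of disjoint slits, grouped in pairs $(\sigma,\sigma')$. For each pair, let $\varphi$ be an isomorphism between neighborhoods of the two slits with $\varphi(\sigma)=\sigma'$.

Remove the boundary spheres of the slits, cut along the remaining open discs, and use $\varphi$ to glue each side of $\sigma$ to the opposite side of $\sigma'$. We are cutting along a closed two-sided hypersurface and identifying the new boundary components in pairs, so the result is a Hausdorff manifold. It is a realization, since $\varphi$ preserves $\theta$ and $h$. We call this operation \textbf{cross-gluing}. As $n\ge2$, finitely many disjoint slits do not disconnect a connected manifold.

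\subsection{A complete invariant}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Clearly (iii) implies (i), and (i) implies (ii). The last assertion is Corollary \ref{cor:global}.

Assume (ii). Each point of either realization has a neighborhood which embeds in the other. So there are realizations $B_j$, $j\ge1$, diffeomorphic to balls, with injective morphisms $f^\alpha_j:B_j\to M_\alpha$ whose images cover $M_\alpha$, for $\alpha=1,2$. Take copies $B_{j,k}$, $k\ge1$, of each $B_j$. We join by a pair of slits:
\begin{itemize}
\item $B_{j,k}$ to $B_{j,k+1}$, with $\varphi=\mathrm{id}$, for all $j,k$;
\item $B_{j,k}$ to $B_{k,j}$, with $\varphi=(f^\alpha_k)^{-1}\circ f^\alpha_j$, for each $\alpha$ and each $j<k$ such that the images of $f^\alpha_j$ and $f^\alpha_k$ meet.
\end{itemize}
Each copy contains at most four slits. Slits are closed and nowhere dense. Choosing the pairs one at a time, we can therefore arrange that slits from different pairs, lying in copies of the same $B_j$, are disjoint as subsets of $B_j$. Let $Q$ be the result of cross-gluing. The complement $B^\circ_{j,k}$ of the slits in $B_{j,k}$ is a connected open subset of $Q$.

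Fix $\alpha$. The graph of $f^\alpha_j$ over $B^\circ_{j,k}$ lies in a correspondence between $Q$ and $M_\alpha$. Two such graphs continue into each other across every pair of slits of the first kind, and across every pair of the second kind with index $\alpha$. Since $M_\alpha$ is connected, these pairs link all the copies. So all the graphs lie in a single correspondence $N_\alpha$.

Each point of $B_j$ lies in $B^\circ_{j,1}$ or in $B^\circ_{j,3}$, so $N_\alpha\to M_\alpha$ is onto. The image of $N_\alpha\to Q$ contains every $B^\circ_{j,k}$. Any other point of $Q$ lies on a reglued slit. It has a neighborhood made of a half-ball in some $B_{j,k}$ and a half-ball in the partner copy. The identity on the first half and the gluing map on the second identify this neighborhood with a ball in $B_j$. Thus $f^\alpha_j$ continues to it, and $N_\alpha\to Q$ is onto. In particular $Q$ is connected, and (iii) holds.
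\end{proof}

\section{Strict covers and integrability}

We turn to Theorem \ref{thm:strict}. Given $W$, we construct a realization with slits accumulating at finitely many punctures. The punctures are placed so that any morphism into $W$ must extend across one of them.

\subsection{Choice of the punctures}

We give every realization the Riemannian metric $\sum_i\theta^i\otimes\theta^i$. Let $\delta_W(q)\in(0,\infty]$ be the infimum of the lengths of the paths $[0,1)\to W$ which start at $q$ and have no limit. Then $\delta_W(q')\le d(q',q)+\delta_W(q)$, and strict covers preserve $\delta$.

\begin{lemma}\label{lem:radius}
Let $W$ and $S$ be realizations and let $p\in S$. There are an open geodesic ball $B$ of radius $r$ about $p$, relatively compact in a normal neighborhood, and unit speed radii $\gamma_1,\dots,\gamma_{2n}:[0,r]\to\overline B$, with the following property. For every morphism $f:B\to W$, at least one of the paths $f(\gamma_i(t))$ converges as $t\to r$.
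\end{lemma}

\begin{proof}
The function $\delta_W$ has only countably many local maximum values, since each is its supremum on a member of a countable base. Choose a small $r$ which is not one of them. Let the initial velocities of the $\gamma_i$ be an orthonormal basis and its negatives.

Suppose that none of the paths $c_i=f\circ\gamma_i$ converges, and put $q=f(p)$. A path from $q$ of length less than $r$ lifts to a path in a compact subset of $B$, so it converges. Hence $\delta_W(q)=r$.

Fix a small $\varepsilon>0$. The distance to $c_i(\varepsilon)$ is smooth near $q$, with gradient $-\dot c_i(0)$ at $q$. So, for a point $q'$ with small normal coordinates $v$,
\[ \min_i d(q',c_i(\varepsilon))=\varepsilon-\max_j|v^j|+O(|v|^2)\le\varepsilon . \]
Since $\delta_W(c_i(\varepsilon))\le r-\varepsilon$, we get $\delta_W(q')\le r$. Thus $r$ is a local maximum value, a contradiction.
\end{proof}

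Fix $W$ and a connected realization $S$ over $L$, and apply the lemma. Put $b_i=\gamma_i(r)$, and choose disjoint coordinate charts centered at these points. For each $i$ we will specify:
\begin{itemize}
\item coordinate balls $U_{i,1}\Supset U_{i,2}\Supset\cdots$ centered at $b_i$ and shrinking to it;
\item slits $\sigma_{i,\nu}\subset U_{i,\nu}\setminus(\overline U_{i,\nu+1}\cup\overline B)$;
\item connected realizations $P_{i,\nu}$ containing a copy of a neighborhood of $\sigma_{i,\nu}$.
\end{itemize}
Cross-gluing $S\setminus\{b_1,\dots,b_{2n}\}$ with all the $P_{i,\nu}$ gives a connected realization $M$ over $L$ which contains $B$. The complement in $U_{i,\nu}$ of $b_i$ and the slits is connected, because a path avoiding $b_i$ meets only finitely many slits and can be diverted around each of them.

Suppose that $f:\widetilde M\to W$ is a morphism on the universal cover. Apply Lemma \ref{lem:radius} to its restriction to a lift of $B$. For some $i$, the path $f\circ\gamma_i$ converges to a point lying over $h(b_i)$. Let $g$ be the germ of morphism from $S$ to $W$ sending $b_i$ to this point. The paths $f\circ\gamma_i$ and $g\circ\gamma_i$ solve the same differential equation and have the same endpoint, so they agree near $t=r$. We conclude:
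\begin{itemize}
\item[$(*)$] If $m_0=\gamma_i(t)$ with $t<r$ close to $r$, every path in $M$ starting at $m_0$ can be developed from $g(m_0)$. Its development is the image under $f$ of its lift.
\end{itemize}

\subsection{Two strict covers}

\begin{proof}[Proof of Theorem \ref{thm:strict}(i)]
Choose small open balls $E_{i,\nu}$ with closure in the set $U_{i,\nu}\setminus(\overline U_{i,\nu+1}\cup\overline B)$. Take $\sigma_{i,\nu}\subset E_{i,\nu}$, and let $P_{i,\nu}$ be a second copy of $E_{i,\nu}$. If $M$ had a common strict cover with an open set $V\subset W$, there would be a strict cover $f:\widetilde M\to V$. Take $i$ and $g$ as in $(*)$, take $\nu$ so large that $g$ is defined on $U_{i,\nu}$, and take $m_0\in U_{i,\nu}$.

Let $m\in E_{i,\nu}\setminus\sigma_{i,\nu}$ and let $m'$ be its copy in $P_{i,\nu}$. Both points can be reached from $m_0$ by paths in $M$ which project to paths in $U_{i,\nu}$ ending at $m$. Both developments end at $g(m)$. By $(*)$, $f$ sends a lift of $m$ and a lift of $m'$ to $g(m)$, so
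\[ \delta_M(m)=\delta_V(g(m))=\delta_M(m'). \]
Now let $m$ tend to a point of $\partial E_{i,\nu}$. The left side stays away from zero, because this point belongs to $M$. The right side tends to zero, a contradiction.
\end{proof}

\subsection{One strict cover}

We use the following criterion \cite[Proposition 6.7]{FS1}: if a connected realization maps onto $L$, and each germ of morphism from it to itself extends to an automorphism, then $A|_L$ is integrable.

\begin{lemma}\label{lem:escape}
Assume that $A|_L$ is not integrable, and let $q\in W$ lie over $L$. There are a connected realization $P$ and a path $\gamma:[0,1]\to P$, starting over $h(q)$ and never returning to $\gamma(0)$, which cannot be developed from $q$.
\end{lemma}

\begin{proof}
Let $W_0$ be the component of $q$. Suppose that every path in every realization can be developed from every point of $W_0$ with the appropriate image in $X$. Developing paths in the $S_x$ shows that $h(W_0)$ is closed in $L$, so it equals $L$. The universal cover $\widetilde W_0$ has the same development property. Hence both projections of any correspondence from $\widetilde W_0$ to itself are covering maps, and the correspondence is the graph of an automorphism. By the criterion, $A|_L$ is integrable, a contradiction.

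So some path $\eta$ in a connected realization $P_1$ cannot be developed from some $q_1\in W_0$ lying over $h(\eta(0))$. Let $\varphi$ be an injective morphism from a ball $O_1$ around $\eta(0)$ to $W_0$, with $\varphi(\eta(0))=q_1$. Choose a slit $\sigma\subset O_1$ which misses $\eta$ and has $q\notin\varphi(\sigma)$. Let $P$ be obtained by cross-gluing $P_1$ and $W_0$ along $\sigma$ and $\varphi(\sigma)$.

Let $\gamma$ follow an embedded path in $W_0$ from $q$ to the slit, cross it, continue in $O_1\setminus\sigma$ to $\eta(0)$, and then follow $\eta$. The development of $\gamma$ from $q$ is at $q_1$ when $\gamma$ begins to follow $\eta$, so it cannot be completed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}(ii)]
If $A|_L$ is integrable, a source fiber has the stated property by \cite[Theorem 4.10]{FS1}. Assume it is not, and let $W$ be given. We choose the data above so that $\widetilde M$ has no morphism to $W$.

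Fix $i$, and let $Y_i\subset W$ be the set of points lying over $h(b_i)$. If $Y_i$ is empty, we use no slits near $b_i$. For $q\in Y_i$, take $P$ and $\gamma$ from Lemma \ref{lem:escape}, and identify a coordinate ball $U$ around $b_i$ with a neighborhood of $\gamma(0)$ in $P$. We take $U$ so small that, for all $q'\in Y_i$ near $q$, the morphism $g_{q'}$ sending $b_i$ to $q'$ is defined on $U$. Choose $t_1>0$ and a smaller concentric ball $U'$ with
\begin{equation}\label{eq:avoid}
\gamma([0,t_1])\subset U,\qquad \gamma([t_1,1])\cap\overline{U'}=\emptyset .
\end{equation}

For $q'$ near $q$, the morphism $g_{q'}$ takes the value $q$ at a point $a'$ near $b_i$, and $h(a')=h(b_i)$. Let $\gamma'$ be the development of $\gamma$ from $a'$ in $P$ itself. For $q'$ in a neighborhood $\mathcal O_q$ of $q$ in $Y_i$, the path $\gamma'$ exists on $[0,1]$ and satisfies \eqref{eq:avoid}. Since $\theta(\dot\gamma')=\theta(\dot\gamma)$, it cannot be developed from $q$. On $[0,t_1]$ its development is $g_{q'}\circ\gamma'$. Therefore
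\begin{equation}\label{eq:fail}
\gamma'|_{[t_1,1]}\text{ cannot be developed from }g_{q'}(\gamma'(t_1)).
\end{equation}
Cover $Y_i$ by a sequence of the sets $\mathcal O_q$. For the $\nu$-th of them, let $P_{i,\nu}=P$ and choose $U_{i,\nu}\subset U'$.

Suppose there is a morphism $\widetilde M\to W$, and take $i$ and $g$ as in $(*)$. The point $q'=g(b_i)$ lies in the $\nu$-th set for some $\nu$, and $g=g_{q'}$ near $b_i$. Take $m_0\in U_{i,\nu}$. Consider a path in $M$ which runs inside $U_{i,\nu}$ from $m_0$ to $\sigma_{i,\nu}$, avoiding the other slits, and crosses into $P_{i,\nu}$. Let it continue in the copy of $U\setminus\sigma_{i,\nu}$ to $\gamma'(t_1)$, and then follow $\gamma'$, which misses the slit by \eqref{eq:avoid}. Its development from $g(m_0)$ is at $g_{q'}(\gamma'(t_1))$ when the last piece begins. So \eqref{eq:fail} contradicts $(*)$.
\end{proof}

\section{Structure groups}\label{sec:G}

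Let $G\subset\mathrm{GL}_n(\Rr)$ be closed and connected. In the version of Cartan's problem studied in \cite{FS3}, $X$ is a $G$-manifold and the data $c,R,F$ are equivariant. A solution is a $G$-structure on $M$, with tautological form $\theta$, connection form $\omega$ and an equivariant map $h$ from the total space to $X$, such that
\begin{equation}\label{eq:G}
\begin{gathered}
\d\theta=c(h)(\theta\wedge\theta)-\omega\wedge\theta,\qquad
\d\omega=R(h)(\theta\wedge\theta)-\omega\wedge\omega,\\
\d h=F(h,\theta)+h\cdot\omega .
\end{gathered}
\end{equation}
The last term is the infinitesimal action. We assume that these equations define a Lie algebroid $A=X\times(\Rr^n\oplus\mathfrak g)$. We take $M$ to be a manifold, leaving aside the orbifolds also allowed in \cite{FS3}. Morphisms are required to be equivariant.

\begin{theorem}
Theorems \ref{thm:universal} and \ref{thm:classification} hold for the solutions of \eqref{eq:G}, whether or not $A$ is $G$-integrable. Here $W_z$ is a solution with total space $\Rr^n\times G$, the points $p,q$ are frames, and all open subsets are understood to be $G$-invariant.
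\end{theorem}

\begin{proof}
We first check the results of Section \ref{sec:families}. The total space of a solution is a realization of $A$ in the sense of Problem \ref{prob:Cartan}. So two frames with the same image in $X$ are related by a unique germ preserving $(\theta,\omega,h)$. This germ preserves the fundamental vector fields. Restricting it to a local section and extending equivariantly gives a morphism of solutions, depending smoothly on parameters.

Correspondences are now the leaves in the quotient by $G$ of the fiber product of the total spaces. Paths are developed in the total spaces. Lemma \ref{lem:stable} holds, with the estimate referring to the base map, by lifting the segments with constant $G$-component.

Pullback along a constant section identifies solutions on $B\times G$ with triples $(\theta,\omega,h)$ on $B$ which satisfy \eqref{eq:G} and for which $\theta$ is a coframe. Indeed, for the equivariant extension of such a triple, the differences of the two sides of \eqref{eq:G} are horizontal and equivariant, so they vanish once they vanish along the section. The proof of Lemma \ref{lem:family} applies to these triples, with $u$ taking values in $\Rr^n\oplus\mathfrak g$, and with $u=(v,0)$ in part (i).

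In Section \ref{sec:universal}, give the points of a stage their unit frame, and let the entry $a$ of a match or a test range over $\Rr^n\times G$. The bound $|a|\le k$ is replaced by a compact exhaustion of this space, and a test asks for a path ending over $0$. In Lemma \ref{lem:finger}, $\psi$ and $k_z$ are bundle maps. The $G$-component of $\psi_z\circ\psi^{-1}$ is close to the identity, and is cut off in an exponential chart. The isotopies $g^j_s$ act trivially on the factor $G$. In Section \ref{sec:classification}, slits lie in the base and the bundles are glued by the equivariant maps $\varphi$. All the remaining constructions take place in the base and are unchanged.
\end{proof}

\section{An Example: Two Monopoles}

Let $X=\Rr^3\setminus\{x_1,x_2\}$. Let $\Omega_i$ be the pullback of the area form of total mass one on $\mathbb S^2$ under radial projection from $x_i$. For $\lambda\in\Rr$ write
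\[ \Omega=\Omega_1+\lambda\Omega_2=\sum_{i<j}\Omega_{ij}\,\d x^i\wedge\d x^j, \]
and consider the structure equations
\[
\d h=(\theta^1,\theta^2,\theta^3),\qquad \d\theta^1=\d\theta^2=\d\theta^3=0,\qquad \d\theta^4=\sum_{i<j\le3}\Omega_{ij}(h)\,\theta^i\wedge\theta^j .
\]
A realization is a $4$-manifold with a submersion $h$ to $X$ and a primitive $\theta^4$ of $h^*\Omega$ which vanishes nowhere along the fibers. The classifying Lie algebroid is the transitive algebroid $TX\oplus\Rr$ of Almeida and Molino \cite{AM}. It is integrable exactly when the group of spherical periods $\mathbb Z+\lambda\mathbb Z$ is discrete \cite{CF}. For rational $\lambda$, a circle bundle with connection receives a morphism from every simply connected realization.

For irrational $\lambda$ the global theorems of \cite{FS1} do not apply, and by Theorem \ref{thm:strict} no realization has this property of the circle bundle. Nevertheless, Theorem \ref{thm:universal} provides a surjective submersion $\Rr^4\to X$ and a primitive $\theta^4$, such that every connected realization is covered by an open subset of this $\Rr^4$. By Theorem \ref{thm:classification}, the classes of connected realizations under chains of covers correspond to the non-empty connected open subsets of $X$, for every value of $\lambda$.

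\end{document}
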